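\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bk}{\bm\kappa}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\title[Hyperbolic NLS: instability at every wavenumber]
{Line solitons of the hyperbolic Schr\"odinger equation --\\
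Juddian solutions and instability at every transverse wavenumber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cubic hyperbolic nonlinear Schr\"odinger equation describes packets of
gravity waves on deep water. Its line soliton has been known since the work of
Zakharov and Rubenchik to be unstable under long transverse waves. Numerical
computations indicate that no transverse wavelength is stable.

We prove that this is so. The line soliton has an unstable eigenvalue for every
transverse wavenumber $\rho>0$, and exactly four for every $\rho>1$. The main
step uses the monodromy of a Fuchsian system: an eigenvalue embedded in the
continuous spectrum must have a quasi-exact (Juddian) eigenfunction, and the
constraint polynomials for such eigenfunctions are positive.

The method applies to every power $p>1$, apart from finitely many explicit
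wavenumbers when $p<3$. It also gives the exponentially small growth rates of
short waves with their exact constants. As an application, the cubic line
soliton is nonlinearly unstable on every cylinder, however narrow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hyperbolic nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
 i\psi_t+\psi_{xx}-\psi_{yy}+|\psi|^{p-1}\psi=0
\end{equation}
is, for $p=3$, the standard envelope equation for gravity waves on deep water
\cite{Z}. It also governs light in planar waveguides with normal dispersion. For
each $p>1$ it has the \emph{line soliton} $\psi=e^{it}Q(x)$, where
\[
 Q(x)^{p-1}=\frac{p+1}{2}\sech^2\frac{(p-1)x}{2}.
\]
Perturbations proportional to $e^{\lambda t+i\rho y}$ lead to the eigenvalue
problem
\begin{equation}\label{eq:ZR}
 (L_+-\rho^2)u=-\lambda v,\qquad (L_--\rho^2)v=\lambda u,\qquad u,v\in H^2(\R),
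\end{equation}
with $L_+=-\partial_x^2+1-pQ^{p-1}$ and $L_-=-\partial_x^2+1-Q^{p-1}$. An
eigenvalue is \emph{unstable} if $\Re\lambda>0$.

Zakharov and Rubenchik \cite{ZR} found an unstable eigenvalue for small $\rho$.
In the elliptic equation, where $\psi_{yy}$ has the opposite sign, the
corresponding instability stops at a finite wavenumber. Whether \eqref{eq:ZR}
also has such a cutoff was debated for a long time, and early computations gave
conflicting answers (see \cite{KP,DPC} for the history). The numerical study of
Deconinck, Pelinovsky and Carter \cite{DPC} for $p=3$ indicates that there is no
cutoff, with complex eigenvalues taking over at short wavelengths. Oscillatory
instabilities have since been observed in optics \cite{GDETH}.

Proofs were available at the two ends of the range. For $0<\rho<1$, a real
unstable eigenvalue is predicted by the index criterion of Grillakis and Jones
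\cite{G,J}. For $p=3$ and sufficiently large $\rho$, Pelinovsky, Rouvinskaya,
Kurkina and Deconinck \cite{PRKD} obtained unstable eigenvalues by a
perturbative argument. To our knowledge the intermediate range has remained
open. The difficulty is that for $\rho>1$ both operators $L_\pm-\rho^2$ have
infinite Morse index, and the continuous spectrum of \eqref{eq:ZR} fills the
imaginary axis. No index prevents it from absorbing the unstable eigenvalues at
some value of $\rho$.

In this paper we settle the question. For $p\ge3$ we prove that \eqref{eq:ZR}
has an unstable eigenvalue for \emph{every} $\rho>0$. For $1<p<3$ the same holds
outside an explicit finite subset of $(0,1)$ (Theorem \ref{thm:all}). For
$\rho>1$ we count the unstable eigenvalues exactly in one parity class, and in
both when $2/(p-1)$ is an integer. In the cubic case there are two with even and
two with odd eigenfunctions (Theorem \ref{thm:count}). We then compute growth
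rates as $\rho\to\infty$ for every $p$ (Theorem \ref{thm:short}), and prove
nonlinear instability for $p=3$ with any period in $y$ (Theorem
\ref{thm:nonlinear}).

Our approach is taken from the work of Reyes-Bustos and Wakayama \cite{RW} on
the two-photon quantum Rabi model (see also \cite{KRW}). They rewrite an
eigenvalue problem as the search for solutions of a Fuchsian equation that are
holomorphic at two singular points. Monodromy ties exceptional spectral
coincidences to quasi-exact, or \emph{Juddian}, solutions, and these are
controlled by \emph{constraint polynomials} with positivity properties. Problem
\eqref{eq:ZR} is also a two-level system, with an exactly solvable diagonal part
and a coupling through $\sigma_x$. The exceptional coincidence is now an
eigenvalue lying in the continuous spectrum. We show that its eigenfunction must
be Juddian and that the constraint polynomials never vanish. One further
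obstacle has no counterpart in \cite{RW}: when both channels radiate, their
fluxes may cancel. We exclude this by comparing scattering phases.

For $\rho=0$ and $p\ge5$, embedded eigenvalues were excluded by Perelman
\cite{P} and by Krieger and Schlag \cite{KS}, also through a reduction to
polynomial solutions. Proposition \ref{prop:Judd} below is an argument of the
same kind. We refer to \cite{CGNT,Kim} for further results on the case $\rho=0$.
The principle that an embedded eigenvalue of negative energy turns into an
instability, provided that a Fermi golden rule coefficient is nonzero, is
developed in \cite{CPV}. Here that nonvanishing condition is replaced by a
statement valid at every coupling strength up to the physical one.

The paper is organized as follows. Section \ref{sec:model} introduces the
two-channel form of \eqref{eq:ZR}, and Section \ref{sec:eig} its Evans function
and Fuchsian picture. Sections \ref{sec:Judd} and \ref{sec:open} exclude zeros
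of the Evans function on the continuous spectrum, with one and two open channels
respectively. The unstable spectrum is described in Section \ref{sec:main}.
Section \ref{sec:short} deals with short waves and Section \ref{sec:nonlinear}
with the nonlinear equation.

\section{The model and its two-channel form}\label{sec:model}

\subsection{Parameters and parity}
Throughout the paper we put
\[
 k=\frac2{p-1},\qquad a=k+1>1,\qquad s=\sqrt{a^2+\tfrac14}-\tfrac12 ,
\]
so that $s(s+1)=a^2$ and $a-\frac12<s<a$. In the variable $r=x/k$ define
\[
 H_\ell=-\partial_r^2-\ell(\ell+1)\sech^2r,\qquad W=a\sech^2r,\qquad
 E=k^2(\rho^2-1),\qquad \Omega=ik^2\lambda .
\]
Then $k^2(L_+-\rho^2)=H_a-E$ and $k^2(L_--\rho^2)=H_{a-1}-E$, while $H_a=H_s-W$
and $H_{a-1}=H_s+W$. With $w_1=u-iv$ and $w_2=u+iv$, problem \eqref{eq:ZR}
becomes
\begin{equation}\label{eq:sys}
 (H_s-z_1)w_1=gWw_2,\qquad (H_s-z_2)w_2=gWw_1,
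\end{equation}
where
\begin{equation}\label{eq:line}
 z_1=E-\Omega,\qquad z_2=E+\Omega
\end{equation}
and $g=1$. Unstable eigenvalues correspond to $\Im\Omega>0$. We let the coupling
$g$ vary in $[0,1]$, and often treat $z_1,z_2$ as independent. Writing
$z_j=-\kappa_j^2$ and $\bk=\diag(\kappa_1,\kappa_2)$, system \eqref{eq:sys}
reads
\[
 -w''+\bk^2w=\sech^2r\;Vw,\qquad V=a^2I+ga\sigma_x,\qquad
 \sigma_x=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Channel $j$ is called \emph{open} if $z_j>0$. Since $V$ is real and symmetric,
every solution satisfies the flux identity
\begin{equation}\label{eq:flux}
 \frac{d}{dr}\Im(\bar w_1w_1'+\bar w_2w_2')=-\Im z_1\,|w_1|^2-\Im z_2\,|w_2|^2 .
\end{equation}

We treat even solutions (parity $\e=0$) and odd solutions (parity $\e=1$)
separately. On the half-line $r\ge0$ they are singled out by the condition
$\cB w=0$, where $\cB w=w'(0)$ for $\e=0$ and $\cB w=w(0)$ for $\e=1$.

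\begin{dfn}
The parity $\e$ is \emph{admissible} if $(-1)^\e\sin\pi a\le0$. Equivalently,
the open interval $(a-1,a)$ contains no integer congruent to $\e$ modulo $2$.
\end{dfn}

Thus $\e\equiv\lfloor k\rfloor \pmod 2$ is always admissible. Both parities are
admissible when $k$ is an integer, in particular in the cubic case $k=1$.

\subsection{The scalar operators}
We recall some classical facts on $H_\ell$ (see, e.g., \cite[Problem 39]{F}).
The solution of $H_\ell\varphi=-\kappa^2\varphi$ of parity $\e$ is
\[
 \varphi_\ell=\sinh^\e r\,\cosh^{\ell+1}r\;
 {}_2F_1\Big(\tfrac{\ell+1+\e+\kappa}2,\tfrac{\ell+1+\e-\kappa}2;
 \tfrac12+\e;-\sinh^2r\Big).
\]
As $r\to\infty$ we have $\varphi_\ell=(C_\ell(\kappa)+o(1))e^{\kappa r}$ if
$\Re\kappa>0$, and $\varphi_\ell=2\Re(C_\ell(iK)e^{iKr})+o(1)$ if $\kappa=iK$
with $K>0$. Here
\begin{equation}\label{eq:C}
 C_\ell(\kappa)=\frac{2^{-\kappa}\,\Gamma(\frac12+\e)\,\Gamma(\kappa)}
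 {\Gamma\big(\frac{\kappa+\e+\ell+1}2\big)\,\Gamma\big(\frac{\kappa+\e-\ell}2\big)} .
\end{equation}
Moreover, $A_\ell=\partial_r+\ell\tanh r$ satisfies
\begin{equation}\label{eq:ladder}
 A_\ell^*A_\ell=H_\ell+\ell^2,\qquad A_\ell A_\ell^*=H_{\ell-1}+\ell^2 .
\end{equation}

\section{Eigenvalue problem of the line soliton}\label{sec:eig}

\subsection{Outgoing solutions and the Evans function}
Fix $R>0$ with $4(a^2+a)e^{-2R}\le\frac12$. For $\Re\kappa_j>-\frac12$ consider
the equation
\begin{equation}\label{eq:F}
 F(r)=e^{-\bk(r-R)}+\int_R^\infty G(r,r')\sech^2r'\;VF(r')\,dr',\qquad
 G(r,r')=\frac12\int_{|r-r'|}^{r+r'-2R}e^{-\bk q}\,dq,
\end{equation}
for a $2\times2$ matrix $F$ on $[R,\infty)$. Since
$|G|\le(r'-R)e^{(r+r'-2R)/2}$, the integral operator has norm at most $\frac12$
with respect to $\sup_r e^{-(r-R)/2}|F(r)|$. Hence \eqref{eq:F} has a unique
solution of finite norm. Its columns solve \eqref{eq:sys}, and we extend them as
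solutions to $\R$. We have $F(R)=I$, and $F$ is holomorphic in
$(\kappa_1,\kappa_2)$ and jointly continuous with $g$.

For $\Re\kappa_1,\Re\kappa_2\ge0$ we call a solution \emph{outgoing} if it is
bounded on $r\ge0$ and $w'+\bk w\to0$ as $r\to\infty$.

\begin{lem}\label{lem:out}
The outgoing solutions are the linear combinations of the columns of $F$. If
$\Re\kappa_1,\Re\kappa_2>0$, they are the solutions in $L^2(0,\infty)$.
\end{lem}

\begin{proof}
Now $|G|\le r'-R$, so \eqref{eq:F} is also a contraction in the supremum norm.
Thus $F$ is bounded, uniformly in the parameters, and its $j$-th row decays
exponentially if $\Re\kappa_j>0$. Moreover
\[
 F'+\bk F=\int_r^\infty e^{-\bk(r'-r)}\sech^2r'\;VF(r')\,dr'\to0 .
\]
Conversely, let $w$ be outgoing with $w(R)=0$. Then $w-\int_R^\infty G\sech^2r'\,Vw$
is an outgoing solution of $w''=\bk^2w$ that vanishes at $R$, so it is zero. The
contraction property gives $w=0$. Finally, an $L^2$ solution lies in $H^2$ and
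is therefore outgoing.
\end{proof}

\begin{dfn}
We put $D(\kappa_1,\kappa_2;g)=\det\cB F$. The \emph{Evans function}
$\cD_g(\Omega)$ of parity $\e$ is the restriction of $D$ to \eqref{eq:line}. Here
$\Re\kappa_j>0$ for $\Im\Omega>0$, and the $\kappa_j$ are extended to real
$\Omega$ by continuity.
\end{dfn}

The function $\cD_g$ is holomorphic for $\Im\Omega>0$ and jointly continuous in
$(\Omega,E,g)$ up to the real axis. The zeros of $\cD_1$ with $\Im\Omega>0$ are
the unstable eigenvalues of parity $\e$. We count them by their order, which is
their algebraic multiplicity (cf. \cite{AGJ}).

For $a-1\le\ell\le a$, let $F_\ell$ be the solution of
$H_\ell F_\ell=-\kappa^2F_\ell$ given by the scalar version of \eqref{eq:F}, and
put $d_\ell(\kappa)=\cB F_\ell$.

\begin{lem}\label{lem:D}
The following properties hold.
\begin{enumerate}
\item $D$ is symmetric in $\kappa_1,\kappa_2$, and
$D(\bar\kappa_1,\bar\kappa_2;g)=\overline{D(\kappa_1,\kappa_2;g)}$. Hence
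$\cD_g(-\bar\Omega)=\overline{\cD_g(\Omega)}$.
\item $D(\kappa_1,\kappa_2;0)=d_s(\kappa_1)d_s(\kappa_2)$ and
$D(\kappa,\kappa;1)=d_a(\kappa)d_{a-1}(\kappa)$.
\item The zeros of $d_\ell$ in $\Re\kappa\ge0$ are simple. They are the points
$\ell-j$ with $j\in\Z$, $0\le j\le\ell$ and $j\equiv\e\pmod2$.
\item $D\ne0$ if $\Re\kappa_j\ge0$ and $|\kappa_j|>a^2+a$ for $j=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by applying to \eqref{eq:F} conjugation by $\sigma_x$ and
complex conjugation. In the two cases of (2), equation \eqref{eq:F} is diagonal
in the standard basis and in the basis $(1,\pm1)$, respectively.

For (3), let $e_\kappa\sim e^{-\kappa r}$ be the Jost solution of $H_\ell$. It is
holomorphic for $\Re\kappa>-1$. By the scalar version of Lemma \ref{lem:out} we
have $e_\kappa(R)\ne0$ and $F_\ell=e_\kappa/e_\kappa(R)$ for $\Re\kappa\ge0$.
Evaluating the Wronskian of $e_\kappa$ and $\varphi_\ell$ at $0$ and at $\infty$
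gives $d_\ell=\pm2\kappa C_\ell(\kappa)/e_\kappa(R)$, and \eqref{eq:C} applies.

For (4), suppose $w$ is outgoing and $\cB w=0$. Then $w$ is even or odd, so it
is outgoing at both ends of $\R$, and
\[
 w(r)=\tfrac12\bk^{-1}\int_\R e^{-\bk|r-r'|}\sech^2r'\;Vw(r')\,dr' .
\]
Thus $\|w\|_\infty\le(a^2+a)\|w\|_\infty/\min_j|\kappa_j|$, which forces $w=0$.
\end{proof}

\subsection{Fuchsian picture}
Put $\zeta=\sech^2r$, $\theta=\zeta\,d/d\zeta$ and $w=\tanh^\e r\;Y(\zeta)$. By
the identity
\[
 \partial_r^2\big(\tanh^\e r\,\sech^\nu r\big)
 =\tanh^\e r\,\big(\nu^2\sech^\nu r-(\nu+\e)(\nu+\e+1)\sech^{\nu+2}r\big),
\]
system \eqref{eq:sys} becomes
\begin{equation}\label{eq:Fuchs}
 (4\theta^2-\bk^2)Y=\zeta\big((2\theta+\e)(2\theta+\e+1)-V\big)Y .
\end{equation}
This is a Fuchsian system with singular points $0,1,\infty$. The point $\zeta=0$
corresponds to $r=\infty$ and has exponents $\pm\kappa_1/2,\pm\kappa_2/2$. The
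point $\zeta=1$ corresponds to $r=0$. Since $1-\zeta=\tanh^2r$, we have
$\cB w=0$ if and only if $Y$ is holomorphic at $\zeta=1$.

A series $Y=\zeta^{\nu_0/2}\sum_{n\ge0}c_n\zeta^n$ solves \eqref{eq:Fuchs} if
$(\nu_0^2-\bk^2)c_0=0$ and
\begin{equation}\label{eq:rec}
 \begin{bmatrix}\nu_{n+1}^2+z_1&0\\0&\nu_{n+1}^2+z_2\end{bmatrix}c_{n+1}
 =-\begin{bmatrix}b_n&ga\\ ga&b_n\end{bmatrix}c_n,
\end{equation}
where
\[
 \nu_n=\nu_0+2n,\qquad m_n=\nu_n+\e,\qquad b_n=a^2-m_n(m_n+1).
\]
Suppose that the diagonal matrix in \eqref{eq:rec} is invertible for all
$n\ge0$. The matrix taking $c_n$ to $c_{n+1}$ then tends to $I$. Consequently,
\emph{the series either terminates or has radius of convergence exactly $1$.} We
denote by $f$ the solution of \eqref{eq:sys} obtained from $\nu_0=\kappa_1$ and
$c_0=(1,0)$. Following \cite{RW}, we call $f$ \emph{Juddian} if its series
terminates.

\section{Embedded eigenvalues and Juddian solutions}\label{sec:Judd}

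In this section exactly one channel is open. By symmetry we may assume that
\begin{equation}\label{eq:one}
 \kappa_1=\kappa\ge0,\qquad \kappa_2=\pm iK,\qquad K>0 .
\end{equation}
The threshold $\kappa=0$ is included, and the parity is arbitrary.

\subsection{Reduction via monodromy}

\begin{prop}\label{prop:Judd}
If \eqref{eq:one} holds and $D=0$, then $f$ is Juddian.
\end{prop}

\begin{proof}
Let $\tilde f$ be the solution obtained from $\nu_0=\kappa_2$ and $c_0=(0,1)$.
Under \eqref{eq:one} the diagonal matrices in \eqref{eq:rec} are invertible for
both $f$ and $\tilde f$. These solutions are outgoing and linearly independent,
so they span the outgoing solutions by Lemma \ref{lem:out}. Since $D=0$, some
$w=\alpha f+\tilde\alpha\tilde f\ne0$ satisfies $\cB w=0$. By \eqref{eq:flux} its
flux is constant. The flux vanishes at $r=0$ and tends to
$\mp K|\tilde\alpha|^2$ at infinity. Hence $\tilde\alpha=0$ and $\cB f=0$.

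It follows that $\zeta^{-\kappa/2}Y=\sum c_n\zeta^n$ is holomorphic at both
$\zeta=0$ and $\zeta=1$. In other words, $Y$ is a common eigenvector of the
monodromies around these two points. As \eqref{eq:Fuchs} has no other finite
singularity, the sum is entire. Its radius of convergence is not $1$, so it
terminates.
\end{proof}

\subsection{Positivity of the constraint polynomials}

\begin{dfn}
Let $\kappa\ge0$, and let $c_n=(c_{n,1},c_{n,2})$ be the coefficients of $f$ for
$\kappa_1=\kappa$ and $z_2=z$. The \emph{constraint polynomials} are
\[
 P_N^\pm(z)=(-1)^N(c_{N,1}\mp c_{N,2})\prod_{n=1}^N(\nu_n^2+z).
\]
\end{dfn}

Let $0<g\le1$ and suppose that $c_N\ne0$ and $c_{N+1}=0$. Then $c_N$ lies in the
kernel of $b_N+ga\sigma_x$, so it is a multiple of $(1,\pm1)$. Therefore, for
one choice of sign,
\begin{equation}\label{eq:constraint}
 m_N(m_N+1)=a^2\pm ga\qquad\text{and}\qquad P_N^\pm(z_2)=0 .
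\end{equation}
The first condition implies $m_N\le a$.

\begin{ex}
For $p=3$, $g=1$, $\e=0$ and $N=1$, the first condition forces $\kappa=0$ and the
upper sign. We find $P_1^+(z)=z+2$, which has no root with the second channel
open. As $p\to1$, polynomials of arbitrarily high degree occur.
\end{ex}

\begin{prop}\label{prop:pos}
If $\kappa\ge0$, $0\le g\le1$ and $m_N\le a$, then $P_N^\pm(z)>0$ for all
$z\ge-\kappa^2$.
\end{prop}

\begin{proof}
We show by induction that $(-1)^nc_n$ lies in the cone
$\mathcal C=\{(x_1,x_2):x_1>|x_2|\}$ for $0\le n\le N$. This holds for $n=0$. For
$n<N$ we have $0\le m_n\le a-2$, and hence
\[
 b_n\ge a^2-(a-2)(a-1)=3a-2>a\ge ga .
\]
The matrix $b_n+ga\sigma_x$ multiplies $x_1\pm x_2$ by $b_n\pm ga>0$, so it
preserves $\mathcal C$. Since $0<\nu_{n+1}^2-\kappa^2\le\nu_{n+1}^2+z$, so does
the inverse of the diagonal matrix in \eqref{eq:rec}.
\end{proof}

Combining the two propositions with \eqref{eq:constraint}, we obtain the
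following result.

\begin{thm}\label{thm:embedded}
If $0<g\le1$ and \eqref{eq:one} holds, then $D\ne0$ for both parities. \qed
\end{thm}

\section{Two open channels}\label{sec:open}

For real $\Omega$ with $|\Omega|<E$ we have $\kappa_1=iK_1$ and $\kappa_2=-iK_2$
with $K_1,K_2>0$. The two channels carry fluxes of opposite signs, so
\eqref{eq:flux} does not make either amplitude vanish. It is here that
admissibility is needed.

\subsection{Scattering phases}
For $K>0$ and $q\in\R$, let $\varphi\ne0$ be a real solution of
$-\varphi''-q\sech^2r\,\varphi=K^2\varphi$ with $\cB\varphi=0$. Write
$K\varphi=A\sin\vartheta$ and $\varphi'=A\cos\vartheta$, with
$\vartheta(0)=(1-\e)\pi/2$. Then
\[
 \vartheta'=K+\frac qK\sech^2r\,\sin^2\vartheta,\qquad
 \frac{A'}A=-\frac qK\sech^2r\,\sin\vartheta\cos\vartheta .
\]
Hence $A$ has a nonzero limit at infinity, and the phase
$\chi(q,K)=\lim_{r\to\infty}(\vartheta-Kr)$ exists. It is nondecreasing in $q$ by
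the comparison theorem, continuous in $K$, and tends to $\vartheta(0)$ as
$K\to\infty$.

\begin{lem}\label{lem:phase}
We have
\[
 \chi(a^2+a,K)-\chi(a^2-a,K)=\arctan\frac aK+(-1)^\e\arctan\frac{\sin\pi a}{\sinh\pi K}.
\]
In particular, this difference is less than $\pi/2$ if $\e$ is admissible.
\end{lem}

\begin{proof}
The left side is an argument of $C_a(iK)/C_{a-1}(iK)$. Put $X=(a+iK)/2$. We use
\eqref{eq:C}, the fact that $1/\Gamma(x)$ and $\Gamma(\bar x)$ have the same
argument, and the reflection formula. Up to a positive factor, the quotient
equals
\[
 \frac{\Gamma(X)\Gamma(-X)}{\Gamma(\frac12+X)\Gamma(\frac12-X)}=-\frac{\cot\pi X}{X}
 \quad(\e=0),\qquad
 \frac{\Gamma(\frac12+X)\Gamma(\frac12-X)}{\Gamma(1+X)\Gamma(1-X)}=\frac{\tan\pi X}{X}
 \quad(\e=1).
\]
In both cases this is a positive multiple of
$(\sinh\pi K+i(-1)^\e\sin\pi a)/(K-ia)$. The identity therefore holds modulo
$2\pi$. Both sides are continuous and tend to $0$ as $K\to\infty$.
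\end{proof}

\subsection{A contraction property}
For $h\in L^2(0,\infty)$ there is a unique solution of
\[
 (H_s-K^2)w=W^{1/2}h,\qquad \cB w=0,\qquad w'-iKw\to0\quad(r\to\infty).
\]
It satisfies $w=ce^{iKr}+o(1)$ for some constant $c$. Put $T_Kh=W^{1/2}w$. The
Green function of this problem is bounded and symmetric, so $T_K$ is a
Hilbert--Schmidt operator with a symmetric complex kernel.

\begin{prop}\label{prop:contr}
If $\e$ is admissible, then $\|T_K\|<1$ for every $K>0$.
\end{prop}

\begin{proof}
Suppose that $\tau=\|T_K\|\ge1$. The map $h\mapsto T_K\bar h$ is real-linear,
compact and symmetric for $\Re\langle\cdot,\cdot\rangle$, so it has an eigenvalue
$\pm\tau$. Replacing $h$ by $ih$ if necessary, we find $h\ne0$ with
$T_K\bar h=\tau h$. Then $w=W^{-1/2}T_K\bar h$ satisfies
$(H_s-K^2)w=\tau^{-1}W\bar w$.

Thus $\Re w$ and $\Im w$ are real solutions of parity $\e$ for $q=a^2+a/\tau$ and
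$q=a^2-a/\tau$, respectively. A nonzero real solution does not tend to zero, so
$w=ce^{iKr}+o(1)$ with $c\ne0$. Taking real and imaginary parts, we see that
\[
 \chi(a^2+a/\tau,K)-\chi(a^2-a/\tau,K)\equiv\frac\pi2\pmod\pi .
\]
But the left side lies in $[0,\pi/2)$, by monotonicity in $q$ and Lemma
\ref{lem:phase}.
\end{proof}

\begin{thm}\label{thm:real}
Let $\e$ be admissible, $E>0$ and $0<g\le1$. Then $\cD_g$ has no real zeros.
\end{thm}

\begin{proof}
For $|\Omega|\ge E$ this is Theorem \ref{thm:embedded}. Let $|\Omega|<E$, and let
$w$ be outgoing with $\cB w=0$. The functions $h_j=W^{1/2}w_j$ lie in $L^2$ and
satisfy $h_2=gT_{K_2}h_1$ and $\bar h_1=gT_{K_1}\bar h_2$. Proposition
\ref{prop:contr} gives $w=0$.
\end{proof}

\section{Characterization of the unstable spectrum}\label{sec:main}

\subsection{Leaving the real axis}
At $g=0$, each eigenvalue $-\kappa_*^2$ of $H_s$ gives real zeros
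$\Omega=\pm(E+\kappa_*^2)$ of the Evans function. The next lemma determines on
which side of the axis such zeros lie after perturbation. For $E>0$ and
$0<\delta<\kappa_*^2$, let $U_1$ and $U_2$ be the open discs of radius $\delta$
about $-\kappa_*^2$ and $2E+\kappa_*^2$. We regard $D$ as a function of
$(z_1,z_2)\in U_1\times U_2$ through $\kappa_1=\sqrt{-z_1}$ and
$\kappa_2=-i\sqrt{z_2}$. We always take $\delta$ so small that
$\Re\kappa_2>-\frac12$ on $\overline U_2$ and that $d_s(\kappa_1)$ has no other
zero in $\overline U_1$.

\begin{lem}\label{lem:side}
Let $0<g\le1$. Suppose that for each $z_2\in U_2$ the function $D$ has exactly
one zero $z_1=Z(z_2)$ in $U_1$, that this zero is simple, and that
$|Z+\kappa_*^2|<\delta/4$. Then $\cD_g$ has exactly one zero with
$|\Omega-E-\kappa_*^2|<\delta$ and $\Im\Omega\ge0$. This zero is simple and is not
real.
\end{lem}

\begin{proof}
The function $Z$ is holomorphic, and the zeros in question correspond to the
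fixed points $z_2=E+\Omega$ of $\Phi(z)=2E-Z(z)$ with $\Im z_2\ge0$. The map
$\Phi$ sends $U_2$ into the concentric closed disc $U'$ of radius $\delta/4$. By
Cauchy's estimate, $|\Phi'|\le\frac13$ on $U'$. So $\Phi$ has a unique fixed
point, and it is simple.

If $\Im z_2>0$ and $z_1=Z(z_2)$, there is an $L^2$ solution $w\ne0$ with
$\cB w=0$. Integrating \eqref{eq:flux} gives
$\Im z_1\|w_1\|^2+\Im z_2\|w_2\|^2=0$, and hence $\Im Z(z_2)\le0$. By continuity
$\Phi$ preserves the closed upper half of $U'$, which therefore contains the
fixed point. The fixed point is not real by Theorem \ref{thm:embedded}.
\end{proof}

\subsection{The number of unstable eigenvalues}

\begin{thm}\label{thm:count}
Let $p>1$ and $\rho>1$, and let $\e$ be admissible. Then \eqref{eq:ZR} has exactly
$2n_\e$ unstable eigenvalues of parity $\e$, where
\[
 n_\e=\#\{j\in\Z:\ 0\le j\le k,\ j\equiv\e \ (\mathrm{mod}\ 2)\}.
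\]
For $\e\equiv\lfloor k\rfloor$ this number is $2\lfloor k/2\rfloor+2\ge2$. If $k$
is an integer, there are exactly $2k+2$ unstable eigenvalues in all. For $p=3$
there are exactly four, two of each parity.
\end{thm}

\begin{proof}
Here $E>0$. By Lemma \ref{lem:D}(4), the zeros of all the $\cD_g$ lie in a fixed
half-disc, away from its circular boundary. By Theorem \ref{thm:real} and the
argument principle, their number does not depend on $g\in(0,1]$. We compute it
for small $g$.

Since $s\in(a-1,a)$ and $\e$ is admissible, the integers $j\equiv\e$ in $[0,s]$
are those in $[0,k]$, and none of them equals $s$. By Lemma \ref{lem:D}, the zeros
of $\cD_0$ in $\Im\Omega\ge0$ are therefore the $2n_\e$ points
$\pm(E+\kappa_*^2)$ with $\kappa_*=s-j>0$. For small $g$, all zeros of $\cD_g$
lie near these points.

As $g\to0$, the function $D$ converges uniformly on
$\overline U_1\times\overline U_2$ to $d_s(\kappa_1)d_s(\kappa_2)$. The second
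factor does not vanish there if $\delta$ is small. By Rouch\'e's theorem, Lemma
\ref{lem:side} applies, and gives exactly one zero near each point
$E+\kappa_*^2$. Lemma \ref{lem:D}(1) gives the same near $-E-\kappa_*^2$.
\end{proof}

\subsection{Instability at every wavenumber}
Define the finite set
\[
 \mathcal E_p=\Big\{\sqrt{1-(1-j/k)^2}\ :\ j\in\Z,\ 1\le j<k\Big\}\subset(0,1).
\]
It is empty when $p\ge3$.

\begin{thm}\label{thm:all}
Let $p>1$. Problem \eqref{eq:ZR} has an unstable eigenvalue for every $\rho>0$
outside $\mathcal E_p$. In particular, for $p\ge3$ it has one for every $\rho>0$.
\end{thm}

\begin{proof}
The case $\rho>1$ is Theorem \ref{thm:count}.

\emph{The case $\rho=1$.} Take $\e\equiv\lfloor k\rfloor$ and $g=1$, and let
$E\downarrow0$. The $2n_\e\ge2$ zeros of $\cD_1$ remain bounded, and their limit
points are zeros of $\cD_1$ for $E=0$. By Theorem \ref{thm:embedded}, the only
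possible real limit point is $0$. It suffices to show that at most one zero,
counted with multiplicity, approaches $0$.

By symmetry we can write $D=\tilde D(\sigma,\kappa_1\kappa_2)$ near
$\kappa_1=\kappa_2=0$, where $\sigma=\kappa_1+\kappa_2$ and $\tilde D$ is
holomorphic. By Lemma \ref{lem:D}, the function
$\tilde D(2\kappa,\kappa^2)=d_a(\kappa)d_{a-1}(\kappa)$ vanishes at most to first
order at $\kappa=0$, since $a$ and $a-1$ cannot both be integers congruent to
$\e$. Hence $\tilde D(0,0)\ne0$ or $\partial_\sigma\tilde D(0,0)\ne0$. On
\eqref{eq:line} we have
\[
 \kappa_1\kappa_2=E+\tfrac12\sigma^2,\qquad 4\Omega^2=-\sigma^2(\sigma^2+4E).
\]
By the first identity, for small $E$ the function $\tilde D$ has at most one zero
$\sigma$ in a fixed small disc about $0$, counted with multiplicity. By the
second, the holomorphic map $\Omega\mapsto\sigma$ is injective on $\Im\Omega>0$.
This proves the claim.

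\emph{The case $0<\rho<1$.} This is the classical parity argument
(cf. \cite{G,J}). Let $\kappa=k\sqrt{1-\rho^2}$ and $\phi=F_{a-1}$. Since
$\rho\notin\mathcal E_p$, Lemma \ref{lem:D}(3) gives $\phi(0)\phi'(0)\ne0$. By
\eqref{eq:ladder} we have $F_a=cA_a^*\phi$ with $c\ne0$ real, so that
$F_a(0)=-c\phi'(0)$ and $F_a'(0)=c(a^2-\kappa^2)\phi(0)$. The product of the
values $\cD_1(0)$ for the two parities is thus
\[
 -c^2(a^2-\kappa^2)\,\phi(0)^2\phi'(0)^2<0 .
\]
Choose the parity with $\cD_1(0)<0$. For $\mu\ge0$ the number $\cD_g(i\mu)$ is
real. For large $\mu$ it is nonzero for all $g\in[0,1]$, and
$\cD_0(i\mu)=|d_s(\kappa_1)|^2$. Hence $\cD_1(i\mu)>0$ for large $\mu$, and
$\cD_1(i\mu)=0$ for some $\mu>0$.
\end{proof}

Table \ref{tab} summarizes the results of this section.

\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
 & $p=3$ & any $p>1$\\ \hline
$0<\rho<1$ & at least one, real & at least one, real, if $\rho\notin\mathcal E_p$\\
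$\rho=1$ & at least one & at least one\\
$\rho>1$ & exactly two of each parity &
 exactly $2\lfloor k/2\rfloor+2$ of parity $\lfloor k\rfloor \bmod 2$
\end{tabular}
\medskip
\caption{Unstable eigenvalues of the line soliton, with $k=2/(p-1)$.}\label{tab}
\end{table}

\begin{rem}
For $\rho\in\mathcal E_p$ we do not decide whether there is an unstable
eigenvalue, but the linearized flow is still unbounded. Indeed, $L_--\rho^2$ then
has a null vector $v_0$, and by Lemma \ref{lem:D}(3) the operator $L_+-\rho^2$ is
invertible on functions of the same parity. The pair
$(-(L_+-\rho^2)^{-1}v_0,\ tv_0)$ is a linearly growing solution.
\end{rem}

\section{Another role of the recurrence: growth rates of short waves}
\label{sec:short}

The recurrence \eqref{eq:rec} never terminates when one channel is open, but for
large $\rho$ it comes exponentially close to doing so. The defect determines the
growth rate. Short-wave asymptotics for $p=3$ were first derived in \cite{PRKD}.
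The idea of reading an exponentially small amplitude from the late terms of a
recurrence is familiar from formal asymptotics (see, e.g., \cite{PRG}). Our
series converges, which makes the computation rigorous. We put
\[
 \Pi=\prod_{n\ge1}\Big(1-\frac{a^2}{4n^2(2n+2s+1)^2}\Big)>0 .
\]

\begin{thm}\label{thm:short}
Let $p>1$, and let $j$ be an integer with $0\le j<s$. For large $\rho$ there is
an unstable eigenvalue $\lambda_j$ of parity $\e\equiv j$ such that, as
$\rho\to\infty$,
\begin{align*}
 |\Im\lambda_j|&=\rho^2-1+k^{-2}(s-j)^2+o(1),\\
 \Re\lambda_j&\sim\frac{2\pi^2a^2\,\Pi^2\,(s-j)}{k^2(2s+1)^2\,j!\,\Gamma(2s+1-j)}
 \,\big(\sqrt2\,k\rho\big)^{2s+1}e^{-\sqrt2\,\pi k\rho}.
\end{align*}
\end{thm}

\begin{proof}
Let $g=1$, $\kappa_*=s-j$ and $j=2N+\e$. We work on $U_1\times U_2$ with $\delta$
fixed and $E\to\infty$. Write $\kappa=\kappa_1$ and $K=\sqrt{z_2}$, so that
$\Im K\to0$.

\emph{Step 1: existence.} In \eqref{eq:F}, the second diagonal entry of $G$
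carries a factor $1/K$, and its derivative in $r$ does not. In the first row,
the term containing $e^{iKr'}$ is $O(1/K)$ after one integration by parts. The
same observations apply to the Volterra equations that continue $F$ from $R$ to
$0$. We obtain
\[
 F=\begin{bmatrix}F_s&0\\0&e^{iK(r-R)}\end{bmatrix}+O(1/K),\qquad
 F'(0)=\begin{bmatrix}F_s'(0)+O(1/K)&O(1/K)\\ O(1)&iKe^{-iKR}+O(1)\end{bmatrix}.
\]
The first estimate is locally uniform in $r\ge0$, and uniform when $K$ is real.
Hence
\[
 D=(iK)^{1-\e}e^{-iKR}\big(d_s(\kappa)+O(1/K)\big).
\]
Lemma \ref{lem:side} applies, with $Z\to-\kappa_*^2$ uniformly on $U_2$. This
gives $\lambda_j$ and the formula for $\Im\lambda_j$. At the eigenvalue we have
$\Im\Omega=\Im z_2=-\Im Z(z_2)$. Since $Z'\to0$ on $U'$, it follows that
\begin{equation}\label{eq:gamma}
 \Im\Omega\sim-\Im Z(\Re z_2).
\end{equation}
From now on $K=\sqrt{\Re z_2}=\sqrt2\,k\rho+O(1/\rho)$ is real, and we study
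\eqref{eq:sys} at the energies $-\kappa^2=Z(K^2)$ and $K^2$.

\emph{Step 2: the radiated amplitude.} The solution $f$ and the second column
$F^{(2)}$ of $F$ span the outgoing solutions, and $\cB F^{(2)}\ne0$. So there is a
constant $\alpha$ such that $w=f+\alpha F^{(2)}$ satisfies $\cB w=0$. By
\eqref{eq:flux},
\begin{equation}\label{eq:ImZ}
 -\Im Z(K^2)\,\|w_1\|_{L^2(0,\infty)}^2=K|\alpha|^2(1+O(1/K)).
\end{equation}
If $\alpha=0$, then $\kappa$ is real, contrary to Theorem \ref{thm:embedded}. So
$\alpha\ne0$, and Step 1 gives
\begin{equation}\label{eq:alpha}
 |\alpha|\sim K^{\e-1}|(\cB f)_2|,\qquad (\cB f)_1/(\cB f)_2=O(1/K).
\end{equation}
The only singularity of $\sum c_n\zeta^n$ on the unit circle is $\zeta=1$. There
it is the sum of a holomorphic function and $(1-\zeta)^{1/2-\e}$ times a
holomorphic function with value $\cB f$. Darboux's theorem gives, for each $K$,
\begin{equation}\label{eq:Darboux}
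 \cB f=\Gamma(\e-\tfrac12)\lim_{n\to\infty}n^{3/2-\e}c_n .
\end{equation}

\emph{Step 3: the coefficients.} For $n\le N$, recurrence \eqref{eq:rec} gives
$c_{n,2}=O(K^{-2})$ and $c_{n,1}\to c_n^*\ne0$. Here the $c_n^*$ are the
coefficients of the eigenfunction
$\phi=\tanh^\e r\sum_{n\le N}c_n^*\sech^{\kappa_*+2n}r$ of $H_s$. Since $b_N\to0$,
we also have $c_{N+1,2}\sim-ac_N^*/(\nu_{N+1}^2+K^2)$.

For $n>N$ put $\xi_n=c_{n,1}/c_{n,2}$ and $\beta_n=a/b_n$. Then
$\beta_n=O(n^{-2})$ uniformly in $K$, and $\beta_{N+l}\to-a/(2l(2l+2s+1))$.
Solving \eqref{eq:rec} backwards, we find
\[
 \xi_n=\frac{\eta_{n+1}\xi_{n+1}-\beta_n}{1-\beta_n\eta_{n+1}\xi_{n+1}},\qquad
 \eta_n=\frac{\nu_n^2-\kappa^2}{\nu_n^2+K^2}.
\]
We have $|\eta_n|\le1$, because $\nu_n^2-\kappa^2=4n(n+\kappa)$ and
$\kappa^2+K^2$ both have small argument. Therefore
$\arctan|\xi_n|\le\arctan|\xi_{n+1}|+|\beta_n|$. By \eqref{eq:alpha} and
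\eqref{eq:Darboux}, $\lim_n\xi_n=O(1/K)$. It follows that $|\xi_n|\le1$ for all
$n\ge N_1$, with $N_1$ independent of $K$.

For fixed $n$ we have $\eta_n\to0$ as $K\to\infty$. Downward induction now shows
that $\xi_n+\beta_n\to0$ for every fixed $n>N$. By dominated convergence,
\[
 \prod_{n>N}(1+\beta_n\xi_n)\to\Pi .
\]
Moreover, $c_{N+1,1}=\xi_{N+1}c_{N+1,2}=O(K^{-2})$. The first row of
\eqref{eq:rec} then gives $b_N=O(K^{-2})$, that is, $\kappa-\kappa_*=O(K^{-2})$.

The second row of \eqref{eq:rec} reads
\[
 c_{n+1,2}=\frac{(m_n-s)(m_n+s+1)}{\nu_{n+1}^2+K^2}\,(1+\beta_n\xi_n)\,c_{n,2}
 \qquad(n>N).
\]
We multiply these relations, and use $m_{N+1}=s+2+O(K^{-2})$ and Stirling's
formula. This yields
\[
 \lim_{n\to\infty}n^{3/2-\e}c_{n,2}\sim
 -\frac{ac_N^*\Pi\;\Gamma\big(\frac{\nu_{N+1}+iK}2\big)\Gamma\big(\frac{\nu_{N+1}-iK}2\big)}
 {4\,\Gamma(s+\frac32)}
 \sim-\frac{\pi ac_N^*\Pi}{2\,\Gamma(s+\frac32)}\Big(\frac K2\Big)^{s+1-\e}e^{-\pi K/2}.
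\]
Since $|\Gamma(\e-\frac12)|=2^{1-\e}\sqrt\pi$, equations \eqref{eq:alpha} and
\eqref{eq:Darboux} give
\begin{equation}\label{eq:amp}
 |\alpha|\sim\frac{\pi^{3/2}a\,|c_N^*|\,\Pi}{2\,\Gamma(s+\frac32)}
 \Big(\frac K2\Big)^se^{-\pi K/2}.
\end{equation}

\emph{Step 4: normalization.} The matrices taking $c_n$ to $c_{n+1}$ have norm
$1+O(1/(n+1))$ uniformly in $K$, so $f(R)\to(\phi(R),0)$. We have $w=Fw(R)$, and
the first row of $F$ decays at a uniform exponential rate. Hence $w_1\to\phi$ in
$L^2(0,\infty)$.

The function $\pm\phi/c_N^*$ is $\sech^{s-j}r$ times a monic polynomial of degree
$j$ in $\tanh r$. Its squared norm on $\R$ is
\[
 I_j(s)=\frac{\pi\,4^{-s}\,j!\,\Gamma(2s+1-j)}{(s-j)\,\Gamma(s+\frac12)^2}.
\]
Indeed, $I_0$ is a beta integral, and \eqref{eq:ladder} gives
$I_j(s)=j(2s-j)(2s-1)^{-2}I_{j-1}(s-1)$. We substitute
$\|w_1\|^2\to\frac12|c_N^*|^2I_j(s)$ and \eqref{eq:amp} into \eqref{eq:ImZ}. The
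result follows from \eqref{eq:gamma} and $\Re\lambda=k^{-2}\Im\Omega$.
\end{proof}

\section{Nonlinear instability and final remarks}\label{sec:nonlinear}

Let $p=3$ and $\Sigma=\R\times(\R/L\Z)$. Only the wavenumbers
$\rho\in(2\pi/L)\Z$ occur on $\Sigma$, so for $L\le2\pi$ the long-wave
instability is not available. We pass from Theorem \ref{thm:all} to the
nonlinear equation by the usual argument with a fastest growing mode
(cf. \cite{RT}).

\begin{thm}\label{thm:nonlinear}
Let $p=3$, $L>0$ and $m\in\Z_{\ge1}$. There is $\eta>0$ with the following
property. For every small $\delta>0$ there are a time $T=O(|\log\delta|)$ and a
solution $\psi\in C([0,T];H^{2m}(\Sigma))$ of \eqref{eq:NLS} such that
\[
 \|\psi(0)-Q\|_{H^{2m}(\Sigma)}=\delta,\qquad
 \inf_{\omega,x_0\in\R}\|\psi(T)-e^{i\omega}Q(\cdot-x_0)\|_{L^2(\Sigma)}\ge\eta .
\]
\end{thm}

\begin{proof}
Writing $\psi=e^{it}(Q+h)$ gives $h_t=\cA h+\mathcal N(h)$, where
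$\|\mathcal N(h)\|_{H^{2m}}\le C\|h\|_{H^{2m}}^2$ for $\|h\|_{H^{2m}}\le1$. The
operator $\cA$, acting on $(\Re h,\Im h)$, is a bounded perturbation of a
skew-adjoint operator. On the Fourier mode $\rho$, the operator $\lambda-\cA$
equals, up to constant unitary factors,
\[
 \diag(H_s-z_1,H_s-z_2)\,(I-S),\qquad
 S=\begin{bmatrix}0&R_1W\\R_2W&0\end{bmatrix},\qquad R_j=(H_s-z_j)^{-1}.
\]

Let $\Re\lambda\ge\gamma>0$. Then $\|R_j\|\le1/\gamma$, and so
$\|S^3\|\le C_\gamma\min_j\|WR_jW\|$. The free resolvent kernel is bounded by
$1/(2|\kappa_j|)$, so the resolvent identity shows that $\|WR_jW\|\to0$ as
$|z_j|\to\infty$. Since $|z_1|+|z_2|\ge2\max(|E|,|\lambda|)$, the resolvents of
the modes are uniformly bounded once $|\rho|+|\lambda|$ is large. What remains is
a compact set of $\lambda$ and finitely many modes. There $I-S$ is invertible
except at eigenvalues, because $S$ is compact.

Let $\gamma_0$ be the supremum of $\Re\lambda$ over the eigenvalues of all modes.
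It is positive by Theorem \ref{thm:all}, and it is attained by the previous
paragraph. It is attained at some $\rho\ne0$, since the one-dimensional cubic
soliton has no unstable eigenvalue \cite{W}. By the Gearhart--Pr\"uss theorem
\cite{Pr}, a semigroup on a Hilbert space is $O(e^{\gamma t})$ if the resolvent
of its generator is bounded on $\Re\lambda\ge\gamma$. Hence
$\|e^{t\cA}\|\le Ce^{3\gamma_0t/2}$ on $L^2$. The same bound holds on $H^{2m}$,
because the norm of that space is equivalent to
$\sum_{l+n\le m}\|\cA^l\partial_y^{2n}h\|_{L^2}$.

Let $h^0(t)=\Re(e^{\lambda t+i\rho y}(u,v))$ be a mode with $\Re\lambda=\gamma_0$
and $\rho\ne0$. Integrating in $y$, we can normalize it so that
$\|h^0(t)\|_{H^{2m}}=e^{\gamma_0t}$ and $\|h^0(t)\|_{L^2}=ce^{\gamma_0t}$ with
$0<c\le1$. Take $h(0)=\delta h^0(0)$. As long as
$\|h(t)\|_{H^{2m}}\le2\delta e^{\gamma_0t}\le1$, Duhamel's formula gives
\[
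 \|h(t)-\delta h^0(t)\|_{H^{2m}}\le C_1\delta^2e^{2\gamma_0t}.
\]
Fix $0<\eta_0\le\frac12$ with $C_1\eta_0\le c/2$. By continuity, the solution
exists and satisfies these bounds up to the time $T$ defined by
$\delta e^{\gamma_0T}=\eta_0$. Since $h^0$ has mean zero in $y$, the $L^2$
distance from $\psi(T)$ to the functions independent of $y$ is at least
$c\eta_0/2$.
\end{proof}

\begin{rem}
Problem \eqref{eq:ZR} also arises for two linearly coupled waveguides
(cf. \cite{ABSK}),
\[
 i\partial_t\psi_1+\partial_x^2\psi_1+|\psi_1|^2\psi_1+c\psi_2=0,\qquad
 i\partial_t\psi_2+\partial_x^2\psi_2+|\psi_2|^2\psi_2+c\psi_1=0 .
\]
Symmetric perturbations of the antisymmetric soliton
$\psi_1=-\psi_2=e^{i(1-c)t}Q$ satisfy \eqref{eq:ZR} with $p=3$ and $\rho^2=2c$. By
Theorem \ref{thm:all}, this soliton is spectrally unstable for every $c>0$.
\end{rem}

We close with the two points that our method leaves open. Neither arises in the
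cubic case.

\begin{prob}
For $1<p<3$, decide whether \eqref{eq:ZR} has an unstable eigenvalue at the
wavenumbers $\rho\in\mathcal E_p$. For non-integer $k$ and $\rho>1$, determine the
number of unstable eigenvalues of the parity that is not admissible.
\end{prob}

\end{document}
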